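\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yon}{\mathrm y}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Prof}{\mathsf{Prof}}
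\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\enProf}[1]{#1\text{-}\Prof}
\newcommand{\Mat}[1]{#1\text{-}\mathsf{Mat}}
\newcommand{\Aug}{\mathsf{AugVirtDblCat}}
\newcommand{\Virt}{\mathsf{VirtDblCat}}
\newcommand{\ul}{\underline}
\newcommand{\of}{\circ}
\newcommand{\hc}{\odot}
\newcommand{\tens}{\otimes}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\brar}{\nrightarrow}

\title{The representation of augmented virtual double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koudenburg proved that augmented virtual double categories are equivalent to virtual double categories when all horizontal units exist. In this article we remove the assumption of units and strengthen the conclusion. Arbitrary augmented virtual double categories are $2$-equivalent to virtual double categories with marked units, and every small one is isomorphic to a locally full part of the equipment of ordinary categories, functors and profunctors. The embedding preserves all restrictions, as well as all horizontal composites and Kan extensions that are stable under restriction.

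By enriching in a suitable closed symmetric monoidal category we obtain an embedding that is moreover full, up to isomorphism, on vertical morphisms. For an augmented virtual equipment its image consists, up to isomorphism, of precisely the profunctors with values in a given set of ``small'' objects, and the unital objects are precisely the ``locally small'' ones. Counterexamples show that the qualifications in these statements cannot be dropped.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

An augmented virtual double category $\K$, in the sense of Koudenburg \cite{K20}, has vertical morphisms $f\colon A\to C$, horizontal morphisms $J\colon A\brar B$, unary cells $(J_1,\dotsc,J_n)\Rar K$ and nullary cells $(J_1,\dotsc,J_n)\Rar C$. Forgetting the nullary cells leaves a virtual double category $U(\K)$. In the other direction, suppose that a virtual double category $\X$ is \emph{unital}, that is each object $C$ has a horizontal unit $I_C$. Then it determines an augmented virtual double category $N(\X)$, whose nullary cells into $C$ are the cells of $\X$ into $I_C$. Theorem~10.1 of \cite{K20} states that $U$ and $N$ form a strict $2$-equivalence
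\begin{equation}\label{old}
 \Aug_{\mathrm u}\simeq\Virt_{\mathrm u}
\end{equation}
between the unital structures on either side.

This leaves out the examples for which the notion was designed. Chief among them is $\enProf{(\V,\V')}$, which consists of categories enriched in $\V'$ and the profunctors between them that take values in a subcategory $\V\subset\V'$. It is obtained from the unital $\enProf{\V'}$ by discarding horizontal morphisms, among them the units of the categories that are not locally small. We will show that \emph{every} augmented virtual double category arises by such discarding, and that the ambient structure can be taken to be a classical one. There are three results, none of which assumes the existence of any horizontal unit.
\begin{itemize}
 \item The $2$-category $\Aug$ of all augmented virtual double categories is strictly $2$-equivalent to that of virtual double categories with marked units (Theorem~\ref{marked}). On unital objects this $2$-equivalence agrees with \eqref{old} up to equivalence.
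 \item Every small $\K$ embeds, bijectively on cells with a given boundary, into the equipment $\Prof$ of small categories, functors and set-valued profunctors (Theorem~\ref{main}(a)). The embedding preserves all cartesian cells, and hence restrictions, units, companions, conjoints and full and faithful morphisms. It also preserves the horizontal composites and Kan extensions that are stable under restriction; in a unital virtual equipment these are all of them. Thus ordinary category theory is complete for this part of formal category theory (Remark~\ref{transfer}).
 \item For a suitable locally presentable closed symmetric monoidal category $\V$ there is such an embedding $F\colon\K\to\enProf\V$ for which every $\V$-functor $FA\to FC$ is isomorphic to some $Ff$. If $\K$ has unary restrictions then its horizontal morphisms correspond to the profunctors with values in a set $\cS$ of objects of $\V$ (Theorem~\ref{main}(b) and (c)). So every small augmented virtual equipment is a full part of one formed like $\enProf{(\V,\V')}$, provided that the small objects are not required to be closed under the tensor product.
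\end{itemize}

The first result is elementary and may be known to experts; virtual double categories with chosen units are used by Fujii and Lack in \cite{FL}. The other two are the main results. Closest to them is the theorem of Myers \cite{Myers}, which embeds a unital virtual equipment $\E$, fully faithfully on cells and preserving composites, into the virtual equipment of categories enriched in $\E$ itself. Kawase \cite{Kawase} likewise embeds a unital virtual double category $\X$ into $\enProf\X$, on the way to characterising the latter. Both require units, and both use the given structure as the base of enrichment. Here neither units nor restrictions are required, and the base is $\Set$ or a closed symmetric monoidal category.

We take from Myers the idea of representing an object $A$ by a category whose objects are the vertical morphisms into $A$. The passage to $\Set$ rests on a representation of arbitrary small $2$-categories by profunctors (Theorem~\ref{graded}). This can be regarded as a categorification of the relational representation of residuated semigroups by Andr\'eka and Mikul\'as \cite{AM}, and like the latter it is obtained by adjoining witnesses step by step.

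\subsection*{Outline}
In Section~\ref{s:units} we adjoin horizontal units and prove the $2$-equivalence. Section~\ref{s:exact} describes the structure that our embeddings preserve, and in Section~\ref{s:restrictions} we adjoin restrictions. Section~\ref{s:graded} treats $2$-categories. Unital virtual equipments are embedded into $\Prof$ in Section~\ref{s:set} and into $\enProf\V$ in Section~\ref{s:enriched}. In Section~\ref{s:main} these steps are combined into the main theorem, which is followed by the counterexamples.

\subsection*{Conventions}
We use the terminology of \cite{K20}. An \emph{augmented virtual equipment} has all unary restrictions $K(f,g)$, a \emph{unital virtual equipment} has all units as well, and an \emph{equipment} has in addition all horizontal composites. A structure is \emph{small} if its objects, morphisms and cells form sets; this can be arranged by enlarging the universe. In $\Prof$ and $\enProf\V$ we use small categories only.

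We call the vertical source and target of a cell its \emph{sides}. A path $\alpha=(\alpha_1,\dotsc,\alpha_n)$ of cells in a virtual double category has as source the concatenation of the sources of the $\alpha_i$, and as target the path of their targets. A path of cells of length $0$ is a vertical morphism. Thus $\psi\of\alpha$ is defined whenever the target of $\alpha$ is the source of $\psi$, and paths of cells compose blockwise. Paths of identity cells are denoted $\id$. A horizontal cell $\phi\colon\ul H\Rar J$ is \emph{cocartesian} if, for all paths $\ul P'$ and $\ul P''$, every cell with source $(\ul P',\ul H,\ul P'')$ factors uniquely through $(\id,\phi,\id)$.

\section{Adjoining horizontal units}\label{s:units}

The $2$-functor $U$ is not an equivalence on all of $\Aug$: applied to a $2$-category, regarded as having no horizontal morphisms, it forgets every $2$-cell. In this section we replace it by a $2$-functor that forgets nothing.

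Recall from Example~1.7 of \cite{K20} that $N(\X)$ is defined using cocartesian cells $\eta_A\colon(A)\Rar I_A$. Its composite $\psi\of(\phi_1,\dotsc,\phi_n)$ is the composite $\psi'\of(\phi_1,\dotsc,\phi_n)$ in $\X$, where $\psi'$ is the factorisation of $\psi$ through one cell $\eta$ for each nullary $\phi_i$.

\begin{definition}
A \emph{marked} virtual double category is a virtual double category equipped with a cocartesian cell $\eta_A\colon(A)\Rar I_A$ for each object $A$. Its horizontal morphisms other than the $I_A$ are called \emph{proper}. A \emph{marked functor} preserves the cells $\eta_A$ strictly and maps proper morphisms to proper morphisms. With all transformations these form a $2$-category $\Virt_{\mathrm m}$.
\end{definition}

Given an augmented virtual double category $\K$, let $\K^+$ have the same objects and vertical morphisms, and let its horizontal morphisms be the paths of length at most $1$ in $\K$. A cell $(\ul K_1,\dotsc,\ul K_n)\Rar\ul L$ of $\K^+$ is a cell of $\K$ with target $\ul L$ whose source is the concatenation of the $\ul K_i$. Composition is that of $\K$, with $\psi\of f=\psi\of\id_f$, and the identity cell of the empty path $(A)$ is $\id_A$. The last unit axiom in Definition~1.2 of \cite{K20} allows vertical identity cells to be inserted in, and deleted from, a composite. With this the axioms for $\K^+$ are instances of those for $\K$.

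We mark $\K^+$ by taking $I_A$ to be the empty path at $A$ and $\eta_A$ to be the cell $\id_A$, regarded as having empty source. It is cocartesian because precomposition with $(\id,\eta_A,\id)$ does not change the underlying cell of $\K$.

\begin{theorem}\label{marked}
The assignment $\K\mapsto\K^+$ extends to a strict $2$-equivalence
\[ \Aug\simeq\Virt_{\mathrm m}. \]
Its inverse maps $\X$ to the locally full part $P(\X)\subset N(\X)$ on the proper horizontal morphisms. The inclusion $U(\K)\to\K^+$ is $2$-natural, and it is an equivalence if $\K$ is unital.
\end{theorem}

\begin{proof}
A functor $F$ acts on paths and cells, which gives $F^+$. A transformation $\xi$ gives $\xi^+$, whose component at $I_A$ is $\id_{\xi_A}$.

Let $G\colon\K_1^+\to\K_2^+$ be a marked functor. Each cell of $\K_1$ occurs in $\K_1^+$ exactly once with a source of proper morphisms, and its other occurrences are the factorisations of this one through cells $\eta_A$. As $G$ preserves the $\eta_A$, it maps all occurrences of a cell $\psi$ to occurrences of a single cell $F\psi$ of $\K_2$. Every composite of $\K_1$ can be computed in $\K_1^+$, and $\id_f=\eta_C\of f$ for $f\colon A\to C$. Hence $F$ is a functor, and it is the only one with $F^+=G$.

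Next consider a transformation $\xi\colon F^+\Rar F'^+$. Naturality with respect to $\eta_A$ forces its component at $I_A$ to be $\id_{\xi_A}$. The remaining naturality conditions are then those of a transformation $F\Rar F'$ (Definition~3.2 of \cite{K20}). So $(-)^+$ is an isomorphism on hom-categories.

For a marked $\X$ define $P(\X)^+\to\X$ by $(J)\mapsto J$ and $(A)\mapsto I_A$. It maps a cell $\psi$ with source $(\ul K_1,\dotsc,\ul K_n)$ to its factorisation $\psi'$ through one cell $\eta$ for each empty $\ul K_i$. This is bijective on morphisms and cells, and it preserves identities and markings. It preserves composition because $(\psi\of(\phi_1,\dotsc,\phi_n))'$ and $\psi'\of(\phi_1',\dotsc,\phi_n')$ both become $\psi'\of(\phi_1,\dotsc,\phi_n)$ after precomposition with the cells $\eta$. Thus $P(\X)^+\cong\X$, and $(-)^+$ is a strict $2$-equivalence.

The inclusion $U(\K)\to\K^+$ is clearly $2$-natural, full and faithful. If $\K$ is unital then, by Lemma~5.9 of \cite{K20}, each empty path $(A)$ is isomorphic in $\K^+$ to the unit of $A$ in $\K$. The inclusion is then essentially surjective, and so it is an equivalence by Proposition~3.8 of \cite{K20}.
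\end{proof}

\section{Exact embeddings}\label{s:exact}

Here we describe the structure to be preserved, and reduce the embedding problem to unital virtual double categories. The cartesian cell defining a restriction is denoted $\kappa_{x,y}\colon J(x,y)\Rar J$. We take $\kappa_{\id,\id}$ to be an identity.

\begin{definition}\label{stablecomp}
A horizontal cell $\phi\colon(H_1,\dotsc,H_n)\Rar J$, where $n\geq2$ and $J\colon A\brar B$, is a \emph{stable composite} if the following holds for all $x\colon X\to A$ and $y\colon Y\to B$. The restrictions $H_1(x,\id)$, $H_n(\id,y)$ and $J(x,y)$ exist, and the horizontal cell $\phi^{x,y}$ determined by
\[ \kappa_{x,y}\of\phi^{x,y}=\phi\of c_{x,y},\qquad\text{where}\quad c_{x,y}=(\kappa_{x,\id},\id,\dotsc,\id,\kappa_{\id,y}), \]
is cocartesian.
\end{definition}

This is a two-sided form of the notion of pointwise composite (Definition~9.1 of \cite{K20}), in which the restrictions are required to exist. The notion of Kan cell below is taken from Section~1 of \cite{K24}.

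\begin{definition}
Let $J\colon A\brar B$. A nullary cell $\zeta\colon J\Rar C$ with sides $d$ and $l$ is \emph{left Kan} if every nullary cell $(J,\ul H)\Rar C$ with sides $d$ and $k$ is of the form $\zeta\hc\chi$ for a unique $\chi\colon\ul H\Rar C$ with sides $l$ and $k$. It is \emph{stable} if, for all $y\colon Y\to B$, the restriction $J(\id,y)$ exists and $\zeta^y=\zeta\of\kappa_{\id,y}$ is left Kan. \emph{Right Kan} cells are horizontally dual.
\end{definition}

\begin{example}\label{allstable}
In a unital virtual equipment all composites are pointwise, by Lemma~9.8 of \cite{K20}. Applying this first on the right and then on the left shows that they are stable. In an augmented virtual equipment the stable Kan cells are the pointwise ones of \cite{K24}, and it is shown in Section~1 of that paper that in a unital virtual equipment every Kan cell is pointwise.
\end{example}

\begin{example}\label{formulas}
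Let $\V$ be complete, cocomplete and closed symmetric monoidal. In $\enProf\V$ a cell with source of length $1$ is cartesian if its components are invertible, and a horizontal cell is cocartesian if it exhibits its target as the usual iterated coend (Examples~4.2 and~9.2 of \cite{K20}). A cell $\zeta$ as above is left Kan if the maps
\begin{equation}\label{end}
 C(lb,c)\to\int_{a\in A}[J(a,b),C(da,c)]
\end{equation}
that it induces are invertible, by the universal property of the end.
\end{example}

\begin{definition}
An \emph{embedding} is a locally full and faithful functor that is injective on objects and on both types of morphism. It is \emph{exact} if it preserves cartesian cells, maps stable composites to cocartesian cells, and maps stable left (right) Kan cells to left (right) Kan cells.
\end{definition}

Any embedding reflects cartesian cells and horizontal cocartesian cells (Lemmas~4.5 and~9.4 of \cite{K20}). It reflects Kan cells for the same reason: the factorisations required in its source can be found, uniquely, in its target.

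\begin{lemma}\label{plus}
The inclusion $\K\cong P(\K^+)\subset N(\K^+)$ is an embedding that preserves cartesian cells, stable composites and stable Kan cells.
\end{lemma}

\begin{proof}
The vertical morphisms are the same on both sides. The cells of $N(\K^+)$ with a given boundary are the cells of $\K$ with the boundary obtained by deleting all $I_A$, and they compose as in $\K$. So each factorisation problem in $N(\K^+)$, for a cell coming from $\K$, is a factorisation problem of the same kind in $\K$.
\end{proof}

From now on we identify a unital virtual double category $\X$ with $N(\X)$. To see that a unit-preserving functor preserves cartesian cells it is enough to consider cells $J\Rar K$. Indeed an empty source or target can be exchanged for a unit by composing with the cartesian cells $I_A\Rar A$ and $A\Rar I_A$ (Lemmas~5.9 and~4.15 of \cite{K20}).

We write $\lambda\colon(I_A,J)\Rar J$ and $\rho\colon(J,I_B)\Rar J$ for the factorisations of $\id_J$ through $\eta_A$ and $\eta_B$. They coincide if $J$ is a unit, and we then write $\mu$. In this notation $\zeta\hc\chi=\mu\of(\zeta,\chi)$ for nullary cells $\zeta$ and $\chi$. We write $I_f\colon I_A\Rar I_C$ for the factorisation of $\eta_C\of f$.

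These cells make each object of $\X$ a monoid, each vertical morphism a morphism of monoids, each horizontal morphism a bimodule and each cell equivariant, in the sense of Definition~2.1 of \cite{K20}; every axiom is checked by precomposing with cells $\eta$. Hence any functor $G\colon\X\to\mathcal Y$ of virtual double categories lifts to a functor
\[ G^\sharp\colon\X\to\Mod(\mathcal Y) \]
that preserves units strictly; see Section~5 of \cite{CS}. Recall also that $\enProf\V=\Mod(\Mat\V)$.

\section{Adjoining restrictions}\label{s:restrictions}

The next step is a Yoneda construction, in which a missing restriction $K(f,g)$ is represented by the cells that would factor through it. The triples $(f,K,g)$ below are used in Appendix~A of \cite{ArM} to strictify restrictions that already exist.

\begin{proposition}\label{restr}
Every small unital virtual double category $\X$ admits an exact embedding $\X\to\E$ into a small unital virtual equipment that is bijective on objects and on vertical morphisms.
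\end{proposition}

\begin{proof}
We first define a virtual double category $\R$ with the objects and vertical morphisms of $\X$. Its horizontal morphisms $A\brar B$ are triples $(f,K,g)$ with $f\colon A\to A'$, $K\colon A'\brar B'$ and $g\colon B\to B'$ in $\X$.

Let $\ul M$ be a path of $n\geq0$ triples $(f_i,K_i,g_i)\colon A_{i-1}\brar A_i$. An \emph{element} of $\ul M$ is a tuple $m=(x_0,m_1,x_1,\dotsc,m_n,x_n)$ of morphisms $x_i\colon X_i\to A_i$ and cells $m_i\colon\ul P_i\Rar K_i$ of $\X$ with sides $f_ix_{i-1}$ and $g_ix_i$. Let $|m|\colon X_0\brar X_n$ be the concatenation of the $\ul P_i$. A path of cells $\alpha$ with target $|m|$ splits uniquely into paths $\alpha^i$ with targets $\ul P_i$. Writing $u_{i-1}$ and $u_i$ for their outer sides, we put
\[ m\cdot\alpha=(x_0u_0,\ m_1\of\alpha^1,\ x_1u_1,\dotsc,\ m_n\of\alpha^n,\ x_nu_n). \]
If $n=0$ then $\alpha$ is a vertical morphism $u_0$ and $m\cdot\alpha=(x_0u_0)$.

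A cell $\theta\colon\ul M\Rar(f,K,g)$ of $\R$ with sides $h$ and $k$ assigns to each element $m$ a cell $\theta(m)\colon|m|\Rar K$ of $\X$ with sides $fhx_0$ and $gkx_n$, subject to the \emph{naturality} condition
\[ \theta(m\cdot\alpha)=\theta(m)\of\alpha. \]
Thus $(hx_0,\theta(m),kx_n)$ is an element of $(f,K,g)$. Cells compose by substitution of these functions, which preserves naturality. The cells into $(fh,K,gk)$ with sides $h'$ and $k'$ are by definition the cells into $(f,K,g)$ with sides $hh'$ and $kk'$. So $\R$ has all restrictions.

Define $\yon\colon\X\to\R$ by $\yon J=(\id,J,\id)$. An element of a path $\yon\ul J$ is just a path of cells $\alpha$ with target $\ul J$, and we put $(\yon\psi)(\alpha)=\psi\of\alpha$. Any $\theta\colon\yon\ul J\Rar\yon K$ satisfies $\theta(\alpha)=\theta(\id)\of\alpha$, so $\yon$ is locally full and faithful. If $\psi\colon J\Rar K$ is cartesian with sides $f$ and $g$, then $\psi\of-$ is a bijection from the elements of $\yon J$ to those of $(f,K,g)$. It is therefore an invertible horizontal cell of $\R$, and $\yon\psi$ is cartesian.

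\emph{Composites.} Let $\phi\colon\ul H\Rar J$ be a stable composite and let $\theta$ be a cell of $\R$ with source $(\ul M',\yon\ul H,\ul M'')$. Consider elements $m'$ of $\ul M'$, ending in $x$, and $m''$ of $\ul M''$, starting with $y$. As $\phi^{x,y}$ is cocartesian there is a unique cell $\Theta(m',m'')$ with
\[ \theta(m',c_{x,y},m'')=\Theta(m',m'')\of(\id,\phi^{x,y},\id). \]
For a cell $j$ into $J$ with sides $x$ and $y$ write $j=\kappa_{x,y}\of\tilde\jmath$, and put
\begin{equation}\label{factor}
 \theta'(m',j,m'')=\Theta(m',m'')\of(\id,\tilde\jmath,\id).
\end{equation}
Any factorisation of $\theta$ through $\yon\phi$ takes the value $\Theta(m',m'')$ at $(m',\kappa_{x,y},m'')$, so by naturality it is given by \eqref{factor}.

To see that $\theta'$ is natural consider a path of cells $(\alpha',\beta,\alpha'')$ acting on $(m',j,m'')$, where $\beta$ has outer sides $u$ and $v$. Let the cell $r$ and the path of cells $\ul r$, both with outer sides $u$ and $v$, be determined by $\kappa_{x,y}\of r=\kappa_{xu,yv}$ and $c_{x,y}\of\ul r=c_{xu,yv}$. Then $r\of\phi^{xu,yv}=\phi^{x,y}\of\ul r$. Naturality of $\theta$ with respect to $(\alpha',\ul r,\alpha'')$ therefore shows that
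\[ \Theta(m'\cdot\alpha',m''\cdot\alpha'')=\Theta(m',m'')\of(\alpha',r,\alpha''), \]
since both sides agree after precomposition with $(\id,\phi^{xu,yv},\id)$. Together with $r\of\widetilde{j\of\beta}=\tilde\jmath\of\beta$ this proves that $\theta'$ is natural.

Finally, an element of $\yon\ul H$ with outer sides $x$ and $y$ has the form $c_{x,y}\of\gamma$, where $\gamma$ has identities as outer sides, and
\[ \theta'(m',\phi\of c_{x,y}\of\gamma,m'')=\Theta(m',m'')\of(\id,\phi^{x,y}\of\gamma,\id)=\theta(m',c_{x,y}\of\gamma,m''). \]
So $\theta'$ is a factorisation of $\theta$, and $\yon\phi$ is cocartesian.

\emph{Kan cells.} Let $\zeta\colon J\Rar I_C$ be a stable left Kan cell with sides $d$ and $l$, and let $\theta\colon(\yon J,\ul M)\Rar\yon I_C$ have left side $d$. For an element $m$ of $\ul M$ starting with $y$, define $\theta'(m)$ by $\theta(\kappa_{\id,y},m)=\zeta^y\hc\theta'(m)$. Let $\alpha$ have left side $u$, and write $\kappa_{\id,yu}=\kappa_{\id,y}\of r$. Then
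\[ \zeta^{yu}\hc\theta'(m\cdot\alpha)=\theta(\kappa_{\id,y},m)\of(r,\alpha)=\zeta^{yu}\hc(\theta'(m)\of\alpha), \]
so that $\theta'$ is natural. Every cell $j$ into $J$ with right side $y$ factors through $\kappa_{\id,y}$, whence $\theta(j,m)=(\zeta\of j)\hc\theta'(m)$. Thus $\theta=\yon\mu\of(\yon\zeta,\theta')$, and $\theta'$ is unique with this property. Right Kan cells are dual.

\emph{Units.} Let $\E\subseteq\Mod(\R)$ consist of the monoids $\yon^\sharp A$ and all morphisms, bimodules and cells between them. By Example~4.8 of \cite{K20} it is a unital virtual equipment, in which a cell is cartesian if it is so in $\R$. The functor $\yon^\sharp\colon\X\to\E$ is an embedding because $\yon$ is. A monoid morphism $\yon^\sharp A\to\yon^\sharp C$ is a pair $(f,\yon\psi)$ with $\psi\of\eta_A=\eta_C\of f$, which forces $\psi=I_f$. So $\yon^\sharp$ is bijective on vertical morphisms.

It remains to see that the two factorisations $\theta'$ above are equivariant when $\theta$ is. By uniqueness, each equivariance axiom for $\theta'$ can be checked after precomposing with $\yon\phi$ in the first case, and after applying $\yon\mu\of(\yon\zeta,-)$ in the second. It then becomes an equivariance axiom for $\theta$. Here we use the equivariance of $\phi$ in the first case, and the associativity of $\mu$ together with $\zeta\of\rho=\mu\of(\zeta,I_l)$ in the second.
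\end{proof}

\section{Representing $2$-categories by profunctors}\label{s:graded}

Throughout this section $\W$ is a small strict $2$-category. Horizontal composition is written by juxtaposition, in diagrammatic order, and $\W(J,K)$ is the set of $2$-cells between parallel $1$-cells $J$ and $K$. A $2$-cell $\ev\colon JL\to K$ is a \emph{right hom} if $\beta\mapsto\ev\of J\beta$ is a bijection $\W(P,L)\to\W(JP,K)$ for every $P$. \emph{Left homs} $LJ\to K$ are dual. The following notion is a variant of Wood's large $\V$-categories \cite{Wood}.

\begin{definition}
A \emph{$\W$-graded category} $D$ has a set $D_X$ of \emph{points} for each object $X$ of $\W$. For $p\in D_X$, $q\in D_Y$ and $J\colon X\to Y$ it has a set $D(p,J,q)$ of \emph{arrows of degree $J$}, covariantly functorial in $J$; the action of a $2$-cell $\beta$ is written $\beta_*$. It has identities $1_p\in D(p,1_X,p)$ and an associative and unital composition
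\[ D(p,J,q)\times D(q,H,r)\to D(p,JH,r),\qquad(j,h)\mapsto j\cdot h, \]
that is natural in $J$ and $H$. An \emph{extension} of $D$ is a graded category that contains $D$ and has no new arrows between the points of $D$.
\end{definition}

The arrows of degree $1_X$ make $D_X$ into a category, and $D_J=D(-,J,-)$ is a profunctor $D_X\brar D_Y$. The theorem below says that $J\mapsto D_J$ can be made into a locally full and faithful pseudofunctor that preserves homs on both sides.

\begin{theorem}\label{graded}
There is a $\W$-graded category $D$, with every $D_X$ and every $D_J$ non-empty, that has the following properties.
\begin{enumerate}
 \item Composition induces bijections $\int^{q\in D_Y}D(p,J,q)\times D(q,H,r)\to D(p,JH,r)$.
 \item If $\ev\colon JL\to K$ is a right hom then $h\mapsto\ev_*(-\cdot h)$ is a bijection from $D(q,L,r)$ to $\Nat\bigl(D(-,J,q),D(-,K,r)\bigr)$. The dual holds for left homs.
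 \item The assignment $\beta\mapsto\beta_*$ is a bijection from $\W(J,K)$ to the set of morphisms of profunctors $D_J\to D_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any graded category $D$, $1$-cells $J\colon X\to Y$ and $K\colon X\to Z$, and points $q\in D_Y$ and $r\in D_Z$, put
\[ T(J,q;K,r)=\int^{P\colon Y\to Z}\W(JP,K)\times D(q,P,r). \]
Its elements are written $[\beta,h]$. This set does not change when $D$ is extended. We construct three extensions of $D$.

The points of $D^{\mathrm r}$ over $X$ are the pairs $(J,q)$ with $J\colon X\to Y$ and $q\in D_Y$. Its arrows and their composition are given by
\[ D^{\mathrm r}\bigl((J,q),H,(J',q')\bigr)=T(J,q;HJ',q'),\qquad[\beta,h]\cdot[\beta',h']=[H\beta'\of\beta P',\ h\cdot h'], \]
where $\beta\colon JP\to HJ'$ and $\beta'\colon J'P'\to H'J''$. By the interchange law this composition is well defined and natural in $H$ and $H'$. It is associative, with identities $[\id_J,1_q]$. The co-Yoneda lemma gives $T(1,q;H,q')\cong D(q,H,q')$, so that identifying $q$ with $(1,q)$ makes $D^{\mathrm r}$ an extension of $D$. Consider the arrow $e_{J,q}=[\id_J,1_q]\colon(J,q)\to q$ of degree $J$. The formula for composition shows the following.
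\begin{enumerate}[label=(\roman*)]
 \item For $r$ in $D$, the map $[\beta,h]\mapsto\beta_*(e_{J,q}\cdot h)$ is a bijection $T(J,q;K,r)\to D^{\mathrm r}((J,q),K,r)$.
 \item For $p$ in $D^{\mathrm r}$, the map $t\mapsto t\cdot e_{J,q}$ is a bijection $D^{\mathrm r}(p,H,(J,q))\to D^{\mathrm r}(p,HJ,q)$.
\end{enumerate}
Indeed, written in terms of $T$ both maps are identities. The extension $D^{\mathrm l}$ is defined dually, by reversing the $1$-cells of $\W$ and the arrows of $D$.

The extension $D^{\mathrm o}$ has one new point $o_Y$ over each object $Y$. Its only new arrows are
\[ D^{\mathrm o}(o_Y,H,o_Y)=\W(1_Y,H)\qquad\text{and}\qquad D^{\mathrm o}(o_Y,H,r)=\coprod_{q\in D_Y}D(q,H,r)\quad\text{for $r$ in $D$.} \]
Loops $\gamma$ at $o_Y$ compose horizontally. For $h$ of degree $H'$ we put $\gamma\cdot(q,h)=(q,(\gamma H')_*h)$ and $(q,h)\cdot h'=(q,h\cdot h')$. Write $s_q=(q,1_q)\colon o_Y\to q$.

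Now start with the empty graded category and apply $(-)^{\mathrm o}$, $(-)^{\mathrm r}$ and $(-)^{\mathrm l}$ cyclically. From here on $D$ denotes the union of the resulting chain of extensions. The points $o_X$ and arrows $e_{J,q}$ show that $D_X$ and $D_J$ are non-empty.

To prove (a), notice that any finite set of points is present before some $\mathrm r$-step. Let $e=e_{H,r}$ be the arrow created at such a step. By (ii) any arrow $p\to r$ of degree $JH$ is of the form $t\cdot e$, which gives surjectivity. Suppose that $j\cdot h=j'\cdot h'$. By (ii) we can write $h=t\cdot e$ and $h'=t'\cdot e$, with $t$ and $t'$ of identity degree, and then $j\cdot t=j'\cdot t'$ by (ii) again. So $(j,h)$ and $(j',h')$ both represent the class of $(j\cdot t,e)$ in the coend.

For (b) and (c) we first show that the map
\begin{equation}\label{nat}
 T(J,q;K,r)\to\Nat\bigl(D(-,J,q),D(-,K,r)\bigr),\qquad[\beta,h]\mapsto\beta_*(-\cdot h),
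\end{equation}
is a bijection. Number the $\mathrm r$-steps before which $q$ and $r$ are present, and let $e^n$ be the arrow $e_{J,q}$ created at the $n$th of them. Evaluation at $e^1$ shows, by (i), that \eqref{nat} is injective. Given a natural transformation $\theta$, by (i) there is a unique $[\beta_n,h_n]$ with $\theta(e^n)=(\beta_n)_*(e^n\cdot h_n)$. If $p$ is present just after the $n$th step then, by (ii), any $j\in D(p,J,q)$ equals $t\cdot e^n$ with $t$ of identity degree. Hence
\[ \theta(j)=t\cdot\theta(e^n)=(\beta_n)_*(j\cdot h_n). \]
Taking $j=e^1$ shows that $[\beta_n,h_n]=[\beta_1,h_1]$ for all $n$. So $\theta$ is the image of $[\beta_1,h_1]$.

If $\ev\colon JL\to K$ is a right hom then
\[ T(J,q;K,r)\cong\int^P\W(P,L)\times D(q,P,r)\cong D(q,L,r), \]
with $h$ corresponding to $[\ev,h]$. This proves (b) for right homs. The proof for left homs is dual and uses the $\mathrm l$-steps.

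To prove (c) let $\theta\colon D_J\to D_K$, where $J,K\colon X\to Y$. For $q\in D_Y$ let $t_q\in T(J,q;K,q)$ correspond to the component $\theta_{-,q}$ under \eqref{nat}. We have to show that there is a unique $\beta$ with $t_q=[\beta,1_q]$ for all $q$. Let $o=o_Y$ be created at some $\mathrm o$-step. Since
\[ T(J,o;K,o)=\int^P\W(JP,K)\times\W(1_Y,P)\cong\W(J,K), \]
we have $t_o=[\beta_o,1_o]$ for a unique $\beta_o$. Let $q$ be present before this step and write $t_q=[\gamma,h]$. Naturality of $\theta$ with respect to $s_q$, together with the injectivity of \eqref{nat}, gives
\[ [\gamma,s_q\cdot h]=[\beta_o,s_q]\qquad\text{in}\qquad T(J,o;K,q)=\coprod_{q'}T(J,q';K,q), \]
where $q'$ ranges over the points of $D_Y$ present before the step. Both elements lie in the summand $q'=q$, where the equation reads $t_q=[\beta_o,1_q]$. Taking for $q$ the points created at earlier $\mathrm o$-steps shows that $\beta_o$ does not depend on the step. As every point precedes some $\mathrm o$-step, this completes the proof.
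\end{proof}

\section{The embedding into $\Prof$}\label{s:set}

In this section and the next $\E$ is a small unital virtual equipment with chosen restrictions, and we write $A(x,y)$ for $I_A(x,y)$. Consider a cell $\psi\colon(J_1,\dotsc,J_n)\Rar K$ with sides $f$ and $g$, where $J_i\colon A_{i-1}\brar A_i$. Its \emph{component} at morphisms $x_i\colon X_i\to A_i$ is the horizontal cell
\[ \psi_{x_0,\dotsc,x_n}\colon\bigl(J_1(x_0,x_1),\dotsc,J_n(x_{n-1},x_n)\bigr)\Rar K(fx_0,gx_n) \]
obtained by factorising $\psi\of(\kappa_{x_0,x_1},\dotsc,\kappa_{x_{n-1},x_n})$, or $\psi\of x_0$ if $n=0$, through $\kappa_{fx_0,gx_n}$. By uniqueness of these factorisations the components of a composite are the composites of the components, and those of an identity are identities.

\begin{lemma}\label{components}
The components of a cartesian cell $J\Rar K$ are invertible. For any $J\colon A\brar B$ the components
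\[ \lambda_{x,\id,y}\colon\bigl(A(x,\id),J(\id,y)\bigr)\Rar J(x,y)\quad\text{and}\quad\rho_{x,\id,y}\colon\bigl(J(x,\id),B(\id,y)\bigr)\Rar J(x,y) \]
are cocartesian.
\end{lemma}

\begin{proof}
The first assertion follows from the pasting lemma for cartesian cells (Lemma~4.15 of \cite{K20}). Since $A(x,\id)=x_*$ and $B(\id,y)=y^*$, the second is Lemma~8.1 of \cite{K20}, according to which these cells exhibit $J(x,y)$ as the composites $x_*\hc J(\id,y)$ and $J(x,\id)\hc y^*$.
\end{proof}

The following lemma localises the free construction of Hermida \cite{Hermida}.

\begin{lemma}\label{W}
There is a small strict $2$-category $\W$ whose objects are those of $\E$ and whose $1$-cells are the paths of horizontal morphisms, with the following properties. For a single horizontal morphism $K$, the $2$-cells $\ul P\to K$ are the horizontal cells $\ul P\Rar K$ of $\E$, and these compose as in $\E$. Every horizontal cocartesian cell is invertible in $\W$.
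\end{lemma}

\begin{proof}
Paths of horizontal morphisms and paths of horizontal cells form a strict $2$-category $\W_0$ under concatenation. In each hom-category invert the $2$-cells $(\id,\phi,\id)$ with $\phi$ cocartesian. This class is closed under whiskering, so concatenation descends and we obtain a strict $2$-category $\W$.

By the definition of cocartesian cell, the presheaf $\W_0(-,K)$ inverts this class. It therefore descends to a presheaf $\Phi$ on the localised hom-category. Restriction of presheaves along a localisation is full and faithful, so $\Nat(\Phi,\Psi)\cong\Psi(K)$ for every presheaf $\Psi$ on that category. Thus $\Phi$ is represented by $K$, that is $\W_0(\ul P,K)\cong\W(\ul P,K)$.
\end{proof}

\begin{proposition}\label{set}
There is an exact embedding $F\colon\E\to\Prof$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{graded} to the $2$-category $\W$ above, and take the sets of arrows of $D$ to be pairwise disjoint. Define $G\colon\E\to\Mat\Set$ by
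\begin{align*}
 GA&=\{(x,p)\mid x\colon X\to A,\ p\in D_X\}, & Gf(x,p)&=(fx,p),\\
 GJ\bigl((x,p),(y,q)\bigr)&=D(p,J(x,y),q), & G\psi(j_1,\dotsc,j_n)&=(\psi_{x_0,\dotsc,x_n})_*(j_1\cdot\dotsc\cdot j_n),
\end{align*}
where the empty composite at $(x_0,p)$ is $1_p$. This is a functor because components compose and composition in $D$ is natural. Put $F=G^\sharp$. It is injective on objects and morphisms because the $D_A$ and $D_J$ are non-empty, and it preserves cartesian cells by Lemma~\ref{components}.

Since $\eta_A$ is invertible in $\W$, the assignments $p\mapsto(\id_A,p)$ and $s\mapsto(\eta_A)_*s$ identify $D_A$ with a full subcategory of $FA$. Under this identification $FJ$ restricts to $D_J$. We claim that every object $(x,p)$ of $FA$ is a retract of an object of $D_A$. Its identity lies in $D(p,A(x,x),p)$, and $\mu_{x,\id,x}$ is invertible in $\W$ by Lemma~\ref{components}. So by Theorem~\ref{graded}(a) the identity equals $(\mu_{x,\id,x})_*(s\cdot t)$ for some $s\in D(p,A(x,\id),p')$ and $t\in D(p',A(\id,x),p)$. This says that $(x,p)$ is a retract of $(\id_A,p')$.

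It follows that restricting profunctors $FA\brar FB$ to profunctors $D_A\brar D_B$ is an equivalence of categories, and that ends and coends over $FA$ can be computed over $D_A$. By Theorem~\ref{graded}(a) the composite of $FJ_1,\dotsc,FJ_n$ therefore restricts to $D_{J_1\dotsm J_n}$, for all $n\geq0$. For a horizontal cell $\psi\colon(J_1,\dotsc,J_n)\Rar K$, the morphism that $F\psi$ induces out of this composite restricts to $\psi_*$.

If $\psi$ is cocartesian then $\psi_*$ is invertible, so that $F\psi$ is cocartesian. Moreover Theorem~\ref{graded}(c) and Lemma~\ref{W} show that $\psi\mapsto F\psi$ is bijective on horizontal cells with a given boundary. Cells into $K$ with sides $f$ and $g$ correspond to horizontal cells into $K(f,g)$, and $F$ preserves restrictions. Hence $F$ is locally full and faithful.

Finally let $\zeta\colon J\Rar I_C$ be left Kan, with sides $d$ and $l$. Define the horizontal cell $\ev\colon(J,C(l,\id))\Rar C(d,\id)$ by $\kappa_{d,\id}\of\ev=\zeta\hc\kappa_{l,\id}$. The universal property of $\zeta$, with $k=\id_C$, says that $\ev$ is a right hom in $\W$. At $b=(\id_B,q)$ and $c=(\id_C,r)$ the map \eqref{end} for $F\zeta$ is $h\mapsto\ev_*(-\cdot h)$, which is bijective by Theorem~\ref{graded}(b). All other objects $b$ and $c$ are retracts of these, so $F\zeta$ is left Kan. Right Kan cells are treated in the same way, using left homs.
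\end{proof}

\section{The embedding into $\enProf\V$}\label{s:enriched}

We now construct a base of enrichment from $\E$, in order to control functors and profunctors as well as cells. The formulas for the embedding are those of Myers \cite{Myers}. The new point is that the base can be made symmetric monoidal without creating new cells, because equivariance determines the order of the factors.

Let $\cL$ be the following category. Its objects are finite lists of horizontal morphisms of $\E$, which need not form paths. A morphism $(H_1,\dotsc,H_m)\to(K_1,\dotsc,K_n)$ consists of a sequence of indices $(i_1,\dotsc,i_k)$ for each $j$, together with a horizontal cell $(H_{i_1},\dotsc,H_{i_k})\Rar K_j$, such that each of $1,\dotsc,m$ occurs exactly once in these sequences. Morphisms compose by substituting sequences and composing cells. Concatenation $\tens$ makes $\cL$ symmetric strict monoidal.

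A morphism into a one-element list thus consists of a linear \emph{order} on the entries of its source and a horizontal cell. We regard a horizontal cell as the morphism with the given order. The definition of cocartesian cell implies the following.
\begin{itemize}
 \item[$(*)$] Let $\phi\colon\ul H\Rar J$ be cocartesian, with $\ul H$ non-empty, and let $P$ be a list. Precomposition with $\phi\tens P$ is a bijection from $\cL(J\tens P,K)$ onto the set of morphisms $\ul H\tens P\to K$ in whose order the entries of $\ul H$ are consecutive and occur as in $\ul H$.
\end{itemize}

Let $\widehat\cL$ be the category of presheaves on $\cL$ with Day's convolution structure \cite{Day70}, and identify lists with representable presheaves. Define $G\colon\E\to\Mat{\widehat\cL}$ as follows: $GA$ is the set of vertical morphisms into $A$, $Gf$ is composition with $f$, $GJ(x,y)=J(x,y)$, and $G\psi$ is the family of components of $\psi$.

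\begin{lemma}\label{order}
Fix a path of morphisms $H_i\colon A_{i-1}\brar A_i$ of length $n\geq1$, morphisms $x_0$ and $x_n$ into $A_0$ and $A_n$, a list $P$ and a horizontal morphism $K$. Let
\[ \theta_{x_1,\dotsc,x_{n-1}}\colon H_1(x_0,x_1)\tens\dotsb\tens H_n(x_{n-1},x_n)\tens P\to K \]
be a family in $\cL$ that satisfies the internal equivariance axioms for the bimodules $G^\sharp H_i$. Then all its members have the same order, in which $H_{i+1}$ immediately follows $H_i$ for each $i<n$. The family is determined by $\theta_{\id,\dotsc,\id}$.
\end{lemma}

\begin{proof}
The $i$th axiom states that $\theta_{\dotsc,x',\dotsc}\of\rho=\theta_{\dotsc,x,\dotsc}\of\lambda$ as morphisms out of
\[ \dotsb\tens H_i(x_{i-1},x)\tens A_i(x,x')\tens H_{i+1}(x',x_{i+1})\tens\dotsb. \]
The order of the left-hand side is that of $\theta_{\dotsc,x',\dotsc}$ with $A_i(x,x')$ inserted immediately after $H_i$. The order of the right-hand side is that of $\theta_{\dotsc,x,\dotsc}$ with $A_i(x,x')$ inserted immediately before $H_{i+1}$. Comparing the two gives the first assertion. For $x=\id$ the component of $\rho$ is cocartesian by Lemma~\ref{components}, so that $\theta_{\dotsc,\id,\dotsc}$ determines $\theta_{\dotsc,x',\dotsc}$ by $(*)$. Applying this to one index at a time gives the second assertion.
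\end{proof}

For each cocartesian cell $\phi\colon(H_1,\dotsc,H_n)\Rar J$ with $n\geq2$, and all $x_0$ and $x_n$, the components of $\phi$ induce a morphism
\begin{equation}\label{comparison}
 \int^{x_1}\!\!\dotsi\int^{x_{n-1}}H_1(x_0,x_1)\tens\dotsb\tens H_n(x_{n-1},x_n)\to J(x_0,x_n)
\end{equation}
in $\widehat\cL$, the coends being taken over the $\widehat\cL$-categories $G^\sharp A_i$. Let $\V\subseteq\widehat\cL$ consist of the presheaves that are orthogonal to all tensor products of a morphism \eqref{comparison} with a list $P$.

As these morphisms form a set, $\V$ is reflective and locally presentable (Theorem~1.39 of \cite{AR}). It is closed under limits and under the internal homs $[P,-]$, and hence under $[\Phi,-]$ for every presheaf $\Phi$. By Day's reflection theorem \cite{Day72} the latter implies that $\V$ is closed symmetric monoidal and that the reflection is strong monoidal.

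\begin{lemma}\label{local}
Every one-element list $K$ lies in $\V$.
\end{lemma}

\begin{proof}
A morphism into $K$ from the source of \eqref{comparison} tensored with $P$ is a family $\theta$ as in Lemma~\ref{order}. By that lemma $\theta\mapsto\theta_{\id,\dotsc,\id}$ is an injection into the set of morphisms in whose order $H_1,\dotsc,H_n$ occur consecutively. Its composite with restriction along \eqref{comparison} is precomposition with $\phi^{x_0,x_n}\tens P$, which is a bijection onto that set by Example~\ref{allstable} and $(*)$. So restriction along \eqref{comparison} is bijective.
\end{proof}

Consequently the morphisms $K_1\tens\dotsb\tens K_m\to K$ are the same in $\V$ as in $\cL$, for all $m\geq0$, and we can regard $G$ as a functor into $\Mat\V$. Let $F=G^\sharp\colon\E\to\enProf\V$.

\begin{proposition}\label{enriched}
The functor $F$ is an exact embedding.
\end{proposition}

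\begin{proof}
Evaluation at identities shows that $F$ is injective on objects and morphisms. It preserves cartesian cells by Lemma~\ref{components}. It preserves composites because the reflection preserves colimits and tensor products and inverts \eqref{comparison}.

As in Proposition~\ref{set} it suffices to check local fullness and faithfulness on horizontal cells. Because $F$ preserves units we may also assume that their source is non-empty. Let $\theta\colon(FJ_1,\dotsc,FJ_n)\Rar FK$ be such a cell. By Lemma~\ref{order} its component at identities has the given order, so it is a horizontal cell $\psi\colon(J_1,\dotsc,J_n)\Rar K$. The component of $F\psi$ at identities is $\psi$ as well. It remains to see that this component determines $\theta$. By Lemma~\ref{order} it determines the components with $x_0=\id$ and $x_n=\id$. Right external equivariance then determines those with $x_0=\id$, by $(*)$ applied to $\rho_{x_{n-1},\id,x_n}$. Left external equivariance determines the rest, by $(*)$ applied to $\lambda_{x_0,\id,x_1}$.

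Let $\zeta\colon J\Rar I_C$ be left Kan, with sides $d\colon A\to C$ and $l\colon B\to C$. The reflections of the lists $P$ are dense in $\V$, so we can test the map \eqref{end} for $F\zeta$, at $y\in FB$ and $z\in FC$, on morphisms out of them. Such a morphism into the end is a family $\theta_x\colon J(x,y)\tens P\to C(dx,z)$ in $\cL$ with
\[ \theta_{x'}\of(\lambda_{x',x,y}\tens P)=\mu_{dx',dx,z}\of\bigl((I_d)_{x',x}\tens\theta_x\bigr). \]
On the left the entry $A(x',x)$ comes immediately before $J(x,y)$, and on the right it comes first. Hence the order of each $\theta_x$ starts with $J(x,y)$. Taking $x=\id$ and using $(*)$ shows that the family is determined by $\theta_{\id}$. The map \eqref{end} sends $\chi\colon P\to C(ly,z)$ to the family with $\theta_{\id}=\mu_{d,ly,z}\of(\zeta_{\id,y}\tens\chi)$. Since $\zeta^y$ is left Kan (Example~\ref{allstable}), $\chi\mapsto\theta_{\id}$ is a bijection onto the morphisms whose order starts with $J(\id,y)$. So \eqref{end} is invertible. Right Kan cells are dual.
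\end{proof}

\begin{proposition}\label{image}
Let $Q\colon FA\brar FB$ be a $\V$-profunctor whose values are one-element lists. Then $J=Q(\id_A,\id_B)$ is a horizontal morphism $A\brar B$, and $Q\cong FJ$. Consequently every $\V$-functor $FA\to FC$ is isomorphic to $Ff$ for some $f\colon A\to C$.
\end{proposition}

\begin{proof}
The associativity axiom for the left action of $Q$ is an equation between morphisms out of $A(x'',x')\tens A(x',x)\tens Q(x,y)$; call these entries $a$, $a'$ and $q$. On the side that uses $\mu$, the entry $a'$ immediately follows $a$. The order of the side that uses two actions is one of $aa'q$, $aqa'$, $a'qa$ and $qa'a$. Only the first is possible, so all left actions have the given order. The same holds for the right actions. Thus the actions are horizontal cells of $\E$, and $Q(x,y)\colon X\brar Y$ for $x\colon X\to A$ and $y\colon Y\to B$. We write
\[ \omega\colon\bigl(A(x',x),Q(x,y),B(y,y')\bigr)\Rar Q(x',y') \]
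for the two-sided action, and we omit its indices as well as those of $\mu$. When all indices are identities $\omega$ is the canonical action on $J$, because both give $\id_J$ after precomposition with $(\eta_A,\id,\eta_B)$.

Factorising $\eta_A\of x$ through cartesian cells gives $\sigma_x\colon(X)\Rar A(x,\id)$, with sides $\id$ and $x$, and $\tau_x\colon(X)\Rar A(\id,x)$, with sides $x$ and $\id$. Let $\eta_x$ be the component of $\eta_A$ at $x$. Composing with cartesian cells shows that
\begin{equation}\label{snakes}
\begin{gathered}
 \mu\of(\tau_x,\sigma_x)=\eta_A\of x,\qquad\mu\of(\sigma_x,\tau_x)=\eta_x,\\
 \mu\of(\tau_{x'},\id)=\mu\of(\kappa_{x',x},\tau_x),\qquad\mu\of(\id,\sigma_{y'})=\mu\of(\sigma_y,\kappa_{y,y'}).
\end{gathered}
\end{equation}

Put $\pi_{x,y}=\omega\of(\tau_x,\id,\sigma_y)\colon Q(x,y)\Rar J$, a cell with sides $x$ and $y$. For a cell $\chi$ into $J$ with sides $xu$ and $yv$ put $\chi'=\omega\of(\sigma_x\of u,\chi,\tau_y\of v)$, a cell into $Q(x,y)$ with sides $u$ and $v$. The first line of \eqref{snakes} and the associativity and unit axioms for $\omega$ give
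\[ \pi_{x,y}\of\chi'=\omega\of(\eta_A\of xu,\chi,\eta_B\of yv)=\chi\quad\text{and}\quad(\pi_{x,y}\of\xi)'=\omega\of(\eta_x\of u,\xi,\eta_y\of v)=\xi \]
for any $\xi$ into $Q(x,y)$ with sides $u$ and $v$. So $\pi_{x,y}$ is cartesian and induces an isomorphism $Q(x,y)\cong J(x,y)$. The second line of \eqref{snakes} and associativity give
\[ \pi_{x',y'}\of\omega=\omega\of(\kappa_{x',x},\pi_{x,y},\kappa_{y,y'}). \]
The actions of $FJ$ are characterised by the same equation with $\kappa$ in place of $\pi$. Hence the isomorphisms are equivariant, and $Q\cong FJ$.

For a $\V$-functor $T\colon FA\to FC$ apply this to $Q=FC(T-,-)$. With $f=T(\id_A)$ we find that $C(f,\id)$ is a horizontal morphism $A\brar C$, so that $f\colon A\to C$, and that $FC(T-,-)\cong F(C(f,\id))\cong FC(Ff-,-)$. The enriched Yoneda lemma gives $T\cong Ff$.
\end{proof}

\section{The representation of augmented virtual double categories}\label{s:main}

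We can now combine the previous sections. Given a set $\cS$ of objects of $\V$, we call a $\V$-profunctor \emph{$\cS$-valued} if each of its values is isomorphic to a member of $\cS$.

\begin{theorem}\label{main}
Let $\K$ be any small augmented virtual double category.
\begin{enumerate}
 \item There is an exact embedding $\K\to\Prof$.
 \item There are a locally presentable closed symmetric monoidal category $\V$ and an exact embedding $F\colon\K\to\enProf\V$ such that every $\V$-functor $FA\to FC$ is isomorphic to some $Ff$.
 \item If $\K$ is an augmented virtual equipment then in \textup{(b)} there is a set $\cS$ of objects of $\V$ with the following properties. A $\V$-profunctor $FA\brar FB$ is isomorphic to some $FJ$ if and only if it is $\cS$-valued. An object $A$ is unital if and only if the hom-profunctor of $FA$ is $\cS$-valued.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{plus} and Proposition~\ref{restr}, applied to $\K^+$, give an exact embedding of $\K$ into a small unital virtual equipment $\E$ with the same objects and vertical morphisms. All composites and Kan cells of $\E$ are stable (Example~\ref{allstable}), so that its composite with any exact embedding of $\E$ is exact. Hence (a) follows from Proposition~\ref{set}, and (b) from Propositions~\ref{enriched} and~\ref{image}.

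For (c) let $\cS$ consist of the one-element lists formed by the horizontal morphisms of $\K$. The values $J(x,y)$ of $FJ$ are restrictions in $\E$. These are isomorphic to the restrictions in $\K$, so $FJ$ is $\cS$-valued. Conversely an $\cS$-valued profunctor is isomorphic to a profunctor $Q$ with values in $\cS$, and $Q\cong F(Q(\id,\id))$ by Proposition~\ref{image}. Finally, since $F$ is locally full and both preserves and reflects cartesian cells, $A$ is unital if and only if the hom-profunctor of $FA$ is isomorphic to some $FJ$.
\end{proof}

\begin{corollary}
Every small augmented virtual double category $\K$ is obtained from an equipment, with the same objects and vertical morphisms, by discarding horizontal morphisms. The inclusion can be taken to be exact.
\end{corollary}

\begin{proof}
Let $F\colon\K\to\Prof$ be an exact embedding. Take the objects and vertical morphisms of $\K$, all profunctors $FA\brar FB$ as horizontal morphisms $A\brar B$, and the cells of $\Prof$ with sides $Ff$ and $Fg$ as cells with sides $f$ and $g$. Restrictions, units and composites are computed as in $\Prof$.
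\end{proof}

\begin{remark}\label{transfer}
Theorem~\ref{main}(a) gives a transfer principle. Consider an implication about a configuration of objects, morphisms and cells. Suppose that each hypothesis is an equation, or states that a cell is cartesian, a stable composite or a stable Kan cell. Suppose that the conclusion is an equation, or states that a cell is cartesian, horizontal cocartesian or Kan, or that there is a (unique) cell with a given boundary that satisfies given equations. Exact embeddings preserve such hypotheses and reflect such conclusions. So if the implication holds for ordinary categories then it holds in every augmented virtual double category, and in particular for enriched and for internal categories. We make no such claim for statements that assert the existence of new objects or morphisms, such as the defining property of a Yoneda embedding.
\end{remark}

We close by showing that the qualifications in Theorem~\ref{main} are needed. The hypothesis of (c) is necessary, because restrictions of $\cS$-valued profunctors are $\cS$-valued and $F$ reflects cartesian cells. The next two examples concern fullness on vertical morphisms.

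\begin{example}
In (b) one cannot take $\V=\Set$. Let $\K$ have two objects, no horizontal morphisms, and only identities as vertical morphisms and cells. Between any two categories there is a functor in at least one direction, and it cannot be isomorphic to the image of a morphism of $\K$.
\end{example}

\begin{example}
In (b) `isomorphic' cannot be replaced by `equal', whatever $\V$ is. Let $\K$ be the $2$-category generated by distinct morphisms $f,g\colon A\to C$, with $A\neq C$, and an isomorphism $f\cong g$. Suppose that an embedding $F\colon\K\to\enProf\V$ is full on vertical morphisms, and let $t\colon c\to c'$ be an isomorphism in the underlying category of $FC$. Conjugating by $t$ at $c$ and by identities elsewhere gives a $\V$-functor $T\colon FC\to FC$ and a $\V$-natural isomorphism $\id\Rar T$. Both come from $\K$, so both are identities, and so is $t$. Hence $Ff\cong Fg$ forces $Ff=Fg$, a contradiction.
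\end{example}

For augmented virtual equipments, stability is exactly the condition under which a composite can be preserved along with the restrictions. Indeed, let $F$ be an embedding of an augmented virtual equipment into an equipment that preserves cartesian cells, and let $F\phi$ be cocartesian. Then each $F(\phi^{x,y})=(F\phi)^{x,y}$ is cocartesian by Example~\ref{allstable}, and hence so is $\phi^{x,y}$. The same argument applies to Kan cells. Without restrictions, even a pointwise composite in the sense of \cite{K20} may be impossible to preserve.

\begin{example}
Let $\K$ have distinct objects $A_0$, $A_1$, $A_2$, $B$, $X$ and $Y$, and let its vertical morphisms be generated by $f\colon X\to A_0$ and $g\colon A_0\to Y$. Its horizontal morphisms are
\begin{gather*}
 H_1\colon A_0\brar A_1,\qquad H_2\colon A_1\brar A_2,\qquad J\colon A_0\brar A_2,\qquad L\colon B\brar A_2,\\
 K_1\colon B\brar Y,\qquad K_2\colon Y\brar A_1,\qquad P_1\colon B\brar X,\qquad P_2\colon X\brar A_2.
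\end{gather*}
Besides identity cells it has the horizontal cells $\phi\colon(H_1,H_2)\Rar J$ and $\psi\colon(K_1,K_2,H_2)\Rar L$, and the cells
\[ \alpha\colon P_1\Rar K_1,\qquad\beta\colon H_1\Rar K_2,\qquad\gamma\colon P_2\Rar J, \]
with sides $(\id,gf)$, $(g,\id)$ and $(f,\id)$ respectively. As $gf$, $g$ and $\id_Y$ are distinct, there are no non-trivial composites to be specified.

The cell $\phi$ is cocartesian, since it is the only cell whose source contains $(H_1,H_2)$ while $\id_J$ is the only one whose source contains $J$. It is pointwise, since $f$ is the only non-identity morphism into $A_0$ or $A_2$ and $H_1(f,\id)$ does not exist.

Let $F$ be a functor from $\K$ to an equipment such that $F\phi$ is cocartesian. The cell $F\psi\of(\kappa_{\id,Fg},F\beta,\id)$ factors through $F\phi$ as a cell $\psi'\colon(FK_1(\id,Fg),FJ)\Rar FL$. Also $F\alpha$ factors through $\kappa_{\id,Fg}$ as a cell $\alpha'$ with right side $Ff$. Then $\psi'\of(\alpha',F\gamma)$ is a horizontal cell $(FP_1,FP_2)\Rar FL$, whereas $\K$ has no cell $(P_1,P_2)\Rar L$. So no locally full functor from $\K$ to an equipment preserves the composite $\phi$.
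\end{example}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem{AM} H.~Andr\'eka and S.~Mikul\'as, Lambek calculus and its relational semantics: completeness and incompleteness, \emph{J. Logic Lang. Inform.} 3 (1994), 1--37.

\bibitem{ArM} N.~Arkor and D.~McDermott, The nerve theorem for relative monads, arXiv:2404.01281.

\bibitem{CS} G.~S.~H. Cruttwell and M.~A. Shulman, A unified framework for generalized multicategories, \emph{Theory Appl. Categ.} 24 (2010), 580--655.

\bibitem{Day70} B.~Day, On closed categories of functors, in \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in Math. 137, Springer, 1970, 1--38.

\bibitem{Day72} B.~Day, A reflection theorem for closed categories, \emph{J. Pure Appl. Algebra} 2 (1972), 1--11.

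\bibitem{FL} S.~Fujii and S.~Lack, The familial nature of enrichment over virtual double categories, arXiv:2507.05529.

\bibitem{Hermida} C.~Hermida, Representable multicategories, \emph{Adv. Math.} 151 (2000), 164--225.

\bibitem{Kawase} Y.~Kawase, Double categories of profunctors, arXiv:2504.11099.

\bibitem{K20} S.~R. Koudenburg, Augmented virtual double categories, \emph{Theory Appl. Categ.} 35 (2020), 261--325; corrected version arXiv:1910.11189.

\bibitem{K24} S.~R. Koudenburg, Formal category theory in augmented virtual double categories, \emph{Theory Appl. Categ.} 41 (2024); arXiv:2205.04890.

\bibitem{Myers} D.~J. Myers, A Yoneda-style embedding for virtual equipments, arXiv:2003.02124.

\bibitem{Wood} R.~J. Wood, \emph{Indicial methods for relative categories}, PhD thesis, Dalhousie University, 1976.

\end{thebibliography}

\end{document}
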